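\documentclass[onecolumn,aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{In-trap shape and size of nonequilibrium Bose-Einstein condensates from the edge of a single binary image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly driven Bose-Einstein condensates can be characterized by thresholding a time-of-flight image and measuring the resulting mask. The usual descriptors refer to the expanded cloud and come without error bounds. We show that the ragged edge of one mask determines the density autocorrelation of the \emph{trapped} cloud, with no knowledge of the momentum spectrum, camera response or noise level. We assume ballistic expansion and short-range correlations, but not Gaussian statistics of the atomic field. For a mask of $N$ pixels the error is $N^{-3/8}$, up to an arbitrarily small loss in the exponent, and no processing of the mask can improve this exponent. Several thresholds give $N^{-1/2}$, which is optimal even for the full gray-level image. We also prove that the total perimeter grows as $N^{3/4}$. The area-perimeter dimension is therefore $3/2$, for turbulent and thermal spectra alike.
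\end{abstract}

\maketitle

\section{Introduction}
A Bose-Einstein condensate (BEC) that is shaken hard enough loses its smooth profile, and the usual fitting functions no longer describe it. Venassi, Bagnato and Telles~\cite{Venassi} proposed to measure such clouds with general tools of image processing. They thresholded time-of-flight (TOF) images and followed the axes, eccentricity, perimeter and fractal dimension of the masks. The border became longer and more irregular with the drive. By analogy with Lovejoy's area-perimeter relation for atmospheric clouds~\cite{Lovejoy}, they suggested that this signals turbulence.

Three difficulties remain. First, these descriptors belong to the expanded cloud, and their relation to the trapped one is unclear. Second, they are sensitive to noise, and their accuracy is unknown. Third, there is no prediction for the perimeter or the fractal dimension.

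Several techniques address parts of the problem. Matter-wave lenses magnify the trapped density, but need an additional potential~\cite{Asteria,Morris}. The idea of obtaining a source size from intensity correlations is due to Hanbury Brown and Twiss~\cite{HBT}. It underlies imaging from laser speckle~\cite{Idell} and has been demonstrated with atoms~\cite{Schellekens}. Altman, Demler and Lukin~\cite{Altman} applied it to TOF images and estimated the single-image precision by counting modes. Tavares \textit{et al.}~\cite{Tavares} observed speckle in a turbulent BEC. These methods use measured intensities or particle positions. For thresholded signals there is Van Vleck's arcsine law~\cite{VanVleck}, but it requires a stationary Gaussian signal, and the image of a cloud is not one.

In statistics, error rates are known for integrals over the level sets of a fixed smooth function~\cite{Qiao,ChenGao}, and perimeters have been studied for stationary random fields~\cite{Bierme,Cotsakis}. Rough fronts on a smooth slope are familiar from gradient percolation~\cite{Sapoval}. None of these results connects a mask to the trapped gas.

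Here we resolve the three difficulties for ballistic expansion of a gas whose correlation length is small compared with its size. We derive an exact asymptotic law for the edge of the mask (Theorem~\ref{t1}), invert it to measure the trapped cloud (Theorem~\ref{t2}), and prove that the error exponent is optimal (Theorem~\ref{t3}). To our knowledge these results are new. The work is theoretical, and we report no experiment or simulation.

\section{Physical setup and data acquisition}
Lengths in the trap are measured in a fixed unit $L$. We write $x=(r,z)$, with $r=(x_1,x_2)$ in the image plane and $z$ along the probe. At release the gas is a classical random field
\begin{equation}
\psi(x)=\sum_\alpha w_\alpha(x)\,\zeta_\alpha(x/\eps).
\end{equation}
The finitely many envelopes $w_\alpha$ are complex, smooth and compactly supported. The fields $\zeta_\alpha$ are jointly stationary on $\mathbb R^3$, and their means describe the condensate. All of these are unknown. The limit $\eps\to0$ describes increasingly strong excitation.

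Our statistical assumption is that correlations have short range. For some $\gamma>0$ and all $n\ge2$, the joint cumulants satisfy
\begin{equation}\label{mix}
\big|\cum\big(\zeta^\#_{\alpha_1}(y_1),\dots,\zeta^\#_{\alpha_n}(y_n)\big)\big|\le n^{\gamma n}e^{-\diam\{y_1,\dots,y_n\}/\gamma},
\end{equation}
where $\#$ denotes optional complex conjugation. This holds for circular Gaussian fields with exponentially decaying covariance. Examples are the Bose spectrum at negative chemical potential and the cascade spectra $(1+p^2)^{-\sigma}e^{-p^2/p_0^2}$. It also holds for bounded fields with a finite range of dependence, such as a product of localized vortex-ring factors of modulus at most one placed at Poisson points.

A prime on $\zeta$ or on the amplitude $A$ below means that the mean has been subtracted. With $g_{\alpha\beta}(y)=\E\,\zeta'_\alpha(y)\zeta'_\beta(0)^*$, the phase-space density of the excitations is
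\[
W(x;p)=\sum_{\alpha,\beta}w_\alpha(x)w_\beta(x)^*\int g_{\alpha\beta}(y)e^{-ip\cdot y}d^3y\ \ge0 .
\]
Writing $p=(q,p_z)$, we define the mean image and the distribution of transverse separations $s\in\mathbb R^2$ by
\begin{align}
m(q)&=\frac1{2\pi}\int W(x;q,p_z)\,d^3x\,dp_z,\\
S_q(s)&=\frac1{2\pi}\int W(x;q,p_z)\,W(x+(s,0);q,p_z)\,d^3x\,dp_z .
\end{align}
We call the cloud \emph{uniformly excited} if $W=\rho(x)\nu(p)$. This is the case for a single envelope, and then $\rho=|w|^2$ is proportional to the mean trapped density, condensate included. For a uniformly excited cloud, every $S_q$ is a multiple of
\begin{equation}\label{S}
S(s)=\int\rho(x)\rho(x+(s,0))\,d^3x .
\end{equation}

The atoms, of mass $M$, expand ballistically for a fixed time $t$. This is the usual approximation when the kinetic energy dominates, the regime considered in Ref.~\cite{Venassi}. The free propagator factorizes, and its $z$ part is unitary and drops out of the column density. The transverse part is a Fourier transform preceded by the smooth phase $e^{iML^2r^2/2\hbar t}$, which we absorb into the envelopes. Up to normalization, the column density at the position $\hbar tq/(ML\eps)$ in the falling frame is thus exactly
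\begin{equation}
I(q)=\int|A(q,z)|^2dz,\qquad A(q,z)=\frac1\eps\int\psi(r,z)e^{-iq\cdot r/\eps}d^2r .
\end{equation}

The pixel pitch is $a\hbar t/(ML)$ with $a$ fixed, so pixel $j\in\mathbb Z^2$ lies at $q_j=\eps aj$. It records
\begin{equation}
\Phi\big(I_j+\sqrt\eps\,\eta\,\xi_j\big),\qquad I_j=\int I(q_j+\eps h)\,K(dh).
\end{equation}
The blur $K$ is a known, compactly supported probability measure with Fourier transform $\hat K$. The response $\Phi$ is unknown and strictly increasing, which allows for saturation. The $\xi_j$ are independent standard normal variables, independent of $\psi$. Speckle will turn out to have amplitude $\sqrt\eps$, so the unknown constant $\eta\ge0$ measures the noise relative to it.

\section{Image processing techniques}
Fix a compact interval $\mathcal J\subset(0,m(0))$ such that $\nabla m\ne0$ on $m^{-1}(\mathcal J)$. Since $m$ is smooth and vanishes at infinity, Sard's theorem provides such an interval around almost every level in $(0,m(0))$. All pixels belong to a fixed square region of interest that contains $\{m\ge\min\mathcal J\}$ in its interior. The processing has four steps.
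\begin{itemize}
\item \textit{Thresholding}: A gray level $\Phi(\lambda)$, with $\lambda\in\mathcal J$, gives the mask $b_j=\mathbf 1\{I_j+\sqrt\eps\eta\xi_j>\lambda\}$, of area $N=\sum_jb_j$. We allow $\Lambda\ge1$ levels $\lambda_i$, spaced by at least a fixed multiple of $\sqrt\eps$. The case $\Lambda=1$ is a single binary image.

\item \textit{Shifted differences}: For a lag $k\in\mathbb Z^2$, put $d_{j,k}=|b_j-b_{j+k}|$ and $X_k=\sum_jd_{j,k}$. The perimeter is $P=X_{(1,0)}+X_{(0,1)}$. It counts all edges between unlike pixels, including those of holes and islands.

\item \textit{Local squaring}: Take a smooth probability density $\varphi$ supported in $(1,2)$, and set
\[
\omega(y)=\frac1\pi\int_0^\infty\frac{\varphi(\sqrt{|y|^2+v^2})}{\sqrt{|y|^2+v^2}}\,dv,\qquad y\in\mathbb R^2 .
\]
This window is smooth, even and compactly supported. Its integral along a line at distance $d$ from the origin is $\int_d^\infty\varphi$, which equals $1$ for $d\le1$. Compute
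\begin{equation}
Y_k=\frac1\Lambda\sum_{\rm levels}\ \sum_{j,l}\omega\Big(\frac{l-j}\ell\Big)\,d_{j,k}\,d_{l,k}.
\end{equation}

\item \textit{Inversion}: With $k_*=(R,0)$ and $s$ in the square $\mathcal Q=[-\pi/a,\pi/a]^2$, compute
\begin{equation}\label{est}
\hat S(s)=\frac1{|\hat K(s)|^2}\sum_{0<|k|\le R}(Y_{k_*}-Y_k)\big[\cos(ak\cdot s)-(-1)^{k_1+k_2}\big].
\end{equation}
\end{itemize}
Local squaring makes the data linear in the speckle covariance. Subtracting from $Y_{k_*}$ removes the noise, and the last term in Eq.~\eqref{est} removes the need for the lag $k=0$.

The integer parameters have orders $R\asymp\eps^{-\kappa}$ and $\ell\asymp R^2\eps^{-1/2}$, with $\kappa>0$ small. One need not know $\eps$. Since $N\asymp\eps^{-2}$, one may use the powers of two nearest to $N^{\kappa/2}$ and $N^{\kappa+1/4}$. With probability tending to one these take boundedly many values, so it suffices to treat deterministic $R$ and $\ell$.

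\section{Results and Applications}
All limits are for $\eps\to0$. We write $\Gamma_\lambda=\{m=\lambda\}$, with arc length $dl$, and
\[
C_q(h)=\int S_q(s)\,|\hat K(s)|^2\cos(h\cdot s)\,d^2s .
\]

\subsection{Perimeter and fractal dimension}
\begin{theorem}\label{t1}
Fix $\lambda\in\mathcal J$, $\eta\ge0$ and $k\neq0$. In probability, $a^2\eps^2N$ tends to the area of $\{m>\lambda\}$, the moments of the mask in the coordinate $q$ tend to those of this set, and
\begin{equation}\label{root}
a^2\eps^{3/2}X_k\ \to\ \frac2{\sqrt\pi}\oint_{\Gamma_\lambda}\sqrt{\eta^2+C_q(0)-C_q(ak)}\ \frac{dl}{|\nabla m|}\ >0 .
\end{equation}
Hence $P/N^{3/4}$ has a finite positive limit. For $0\le\chi\le1$, the boundary meets $\eps^{-\max(3/2-2\chi,\,1-\chi)+o(1)}$ boxes of a grid of side $\eps^{-\chi}$ pixels, where $o(1)\to0$ in probability.
\end{theorem}

Lovejoy's dimension, defined by $P\propto N^{D/2}$, is therefore $D=3/2$, even with a noiseless camera. The value is the same for a cascade, a gas of vortex rings and a thermal spectrum, so this exponent cannot certify turbulence. The boundary is also not self-similar: its box-counting slope is $2$ below about $N^{1/4}$ pixels and $1$ above.

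For a uniformly excited cloud, $m\propto\int\nu\,dp_z$. The limiting axes, eccentricity and Hu moments of the mask then do not depend on the trapped shape. That shape is recorded in the edge.

\subsection{Shape and size in the trap}
Define
\[
\Delta=\eps^{3/4}\Lambda^{-1/2}\asymp N^{-3/8}\Lambda^{-1/2},\qquad
\bar S(s)=\frac1\Lambda\sum_i\oint_{\Gamma_{\lambda_i}}S_q(s)\,\frac{dl}{|\nabla m|^2}.
\]

\begin{theorem}\label{t2}
Let $\eta>0$. Suppose that $\hat K$ has no zero in $\mathcal Q$, and that all transverse separations within the joint support of the envelopes lie in the interior of $\mathcal Q$. For every $\delta>0$ and all sufficiently small $\kappa$,
\begin{equation}
\sup_{s\in\mathcal Q}\left|\frac{\hat S(s)}{\hat S(0)}-\frac{\bar S(s)}{\bar S(0)}\right|\le\Delta\,\eps^{-\delta}
\end{equation}
with probability tending to one. For a uniformly excited cloud, $\bar S/\bar S(0)=S/S(0)$, whatever the spectrum $\nu$.
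\end{theorem}

In laboratory units, the support condition says that the pixel pitch times the full extent of the trapped cloud is less than $\pi\hbar t/M$. This is about $69~\mu{\rm m}^2$ for $^{87}$Rb at $t=30$~ms.

As an application, let a uniformly excited cloud have a density $\rho$ that is rotationally symmetric about the $x_1$ axis, as for a cigar imaged from the side. Its three-dimensional autocorrelation is then $S(x_1,\sqrt{x_2^2+z^2})$. The normalized autocorrelation has twice the covariance of $\rho$, so the axial and radial rms widths are given by
\begin{equation}\label{widths}
\sigma_\parallel^2=\frac{\int s_1^2|s_2|\,S\,d^2s}{2\int|s_2|\,S\,d^2s},\qquad
\sigma_\perp^2=\frac{\int|s_2|^3S\,d^2s}{4\int|s_2|\,S\,d^2s}.
\end{equation}
Substituting $\hat S$ and integrating over $\mathcal Q$ gives both widths, and the in-trap aspect ratio, with error $O(\Delta\eps^{-\delta})$.

If $\rho$ is also even in $x_1$, its Fourier transform is real and analytic, and is fixed by its square and its positivity at the origin. The limit in Theorem~\ref{t2} then determines the whole normalized three-dimensional profile. We claim no error rate for this last step.

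\begin{theorem}\label{t3}
Let $\eta>0$. Take any cloud with a single envelope, and a second cloud whose envelope is stretched by $1+\theta$ along $x_1$ at fixed $\int|w|^2$. If $0<\theta\le\Delta\eps^{\delta}$ for some $\delta>0$, the total variation distance between the laws of their $\Lambda$ masks tends to zero. If $\E\zeta=0$ and $\theta=o(\eps)$, the same holds for the complete gray-level images.
\end{theorem}

The stretch changes $\sigma_\parallel$ and $S/S(0)$ by order $\theta$, yet no test can separate the two clouds. The exponent in Theorem~\ref{t2} is thus optimal, even against methods that know the law of $\zeta$, the noise level and the response. For $\Lambda\asymp\eps^{-1/2}$ we have $\Delta\asymp\eps\asymp N^{-1/2}$, and Eq.~\eqref{est} has the best exponent among all uses of the gray-level image. This last order agrees with the mode counting of Ref.~\cite{Altman}.

\subsection{Statistics of the image}
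We now prove the theorems. We write $O^*(\cdot)$ for a bound that holds up to a factor $R^C$, with $C$ an absolute constant. Such factors absorb powers of $\log(1/\eps)$. The symbol $O(\eps^\infty)$ means smaller than every power of $\eps$, and $B_n$ denotes a bound $n^{\gamma'n}$ with $\gamma'$ independent of $n\ge2$. Estimates are uniform in the pixels, the levels and $0<|k|\le R$. Steps 1 and 3 follow the cumulant methods of Refs.~\cite{Brillinger,Saulis}.

\textit{Step 1: cumulants.} The diameter of a set of points is at least the average of its transverse and longitudinal diameters. Also $\diam\{y_i\}\ge n^{-1}\sum_i|y_i-y_1|$. Integrating Eq.~\eqref{mix} over the transverse coordinates therefore gives
\begin{equation}\label{cumA}
\big|\cum\big(A^\#(q_1,z_1),\dots,A^\#(q_n,z_n)\big)\big|\le B_n\,\eps^{n-2}e^{-\diam\{z_i\}/(2\gamma\eps)}.
\end{equation}
For $n=2$ and $y=(y_\perp,y_3)$, a change of variables gives
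\begin{equation}\label{pair}
\E\,A'(q,z+\eps y_3)A'(\tilde q,z)^*=\sum_{\alpha,\beta}\int w_\alpha(x+\eps y)w_\beta(x)^*g_{\alpha\beta}(y)\,e^{-iq\cdot y_\perp}e^{-i(q-\tilde q)\cdot r/\eps}\,d^2r\,d^2y_\perp .
\end{equation}
Integration by parts in $r$ improves Eq.~\eqref{cumA} for this normal pair by any power of $(1+|q-\tilde q|/\eps)^{-1}$. The same holds for the anomalous pair $\E A'A'$, with $q+\tilde q$ in place of $q-\tilde q$.

Let $I^\circ$ and $I_j^\circ$ be the image formed from $A'$ alone. By Eq.~\eqref{pair}, $\E I_j^\circ=m_\eps(q_j)$, where $m_\eps-m$ and each of its derivatives are $O(\eps)$. Put $Z_j=(I_j^\circ-\E I_j^\circ)/\sqrt\eps$.

We use the Leonov-Shiryaev formula~\cite{Leonov}. It states that the joint cumulant of $n$ products is a sum over those partitions of all the factors that connect the $n$ products. Each partition contributes the product of the cumulants of its blocks. Apply it to the products $A'(q_i,z_i)A'(q_i,z_i)^*$. There are at most $(2n)^{2n}$ partitions, and those with a singleton vanish. By connectedness, the $z$ diameters of the blocks add up to at least $\diam\{z_i\}$. The integral over the $z_i$ thus supplies a factor $B_n\eps^{n-1}$, and
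\begin{equation}\label{cumZ}
|\cum(Z_{j_1},\dots,Z_{j_n})|\le B_n\,\eps^{n/2-1}.
\end{equation}
If a partition is not a pairing, the sum of $(\text{block size}-2)$ is positive and even. By Eq.~\eqref{cumA}, its contribution has an extra factor $\eps^2$.

Call two sets of pixels \emph{separated} if $|j\pm l|>R$ for all $j$ in one and $l$ in the other. A connected pairing that involves both sets contains a pair joining them, and this pair supplies a factor $O(\eps^\infty)$. Hence cumulants that mix separated sets satisfy Eq.~\eqref{cumZ} with an extra factor $\eps^2$.

Now take pixels $j$ and $j+k$ with $q=q_j$ near $\Gamma_\lambda$. Here $q$ is bounded away from zero, so anomalous pairs are negligible. The covariance is given, up to $O(\eps^2)$, by the squared modulus of Eq.~\eqref{pair}, integrated over $z$ and $y_3$ and averaged over the blur. Replace $w_\alpha(x+\eps y)$ by $w_\alpha(x)$ and apply Plancherel's theorem in $y_3$. This gives
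\begin{equation}\label{cov}
\E Z_jZ_{j+k}=C_q(ak)+O^*(\eps),
\end{equation}
and both variances are $C_q(0)+O^*(\eps)$. The third cumulants of this pair of pixels are $\sqrt\eps\,\vartheta_{i_1i_2i_3}(q)+O(\eps^{5/2})$, where $i_1,i_2,i_3\in\{1,2\}$ and $\vartheta$ collects the normal pairings. Each $q$ derivative of $C_q$ and $\vartheta$ is uniformly bounded, because a common shift of $q$ and $\tilde q$ enters Eq.~\eqref{pair} only through $e^{-iq\cdot y_\perp}$.

\textit{Step 2: the edge lies in a band.} Let $u_j=(m_\eps(q_j)-\lambda)/\sqrt\eps$, and call $\{j:|u_j|\le R\}$ the band. It lies within $O(R\eps^{-1/2})$ pixels of $\Gamma_\lambda$ and has $O(R\eps^{-3/2})$ pixels.

If $|q_j|>\eps^{3/4}$, smoothness of the envelopes gives $\E A=O(\eps^\infty)$. Thus
\begin{equation}\label{F}
F_j:=(I_j-\lambda)/\sqrt\eps=u_j+Z_j+O(\eps^\infty)
\end{equation}
in every moment. By Eq.~\eqref{cumZ}, each moment of $Z_j$ is bounded. If in addition $|u_j|>R/2$, Markov's inequality shows that $b_j=\mathbf 1\{u_j>0\}$ except with probability $O(\eps^\infty)$.

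The other $O(\eps^{-1/2})$ pixels contain the condensate peak. Let $e$ be a unit vector in $L^2(dz)$ of which $\E A(q,\cdot)$ is a multiple. Projecting orthogonally to $e$ gives $I\ge I^\circ-|\langle e,A'\rangle|^2$. Equation~\eqref{cumA} and Young's inequality give $\E|\langle e,A'\rangle|^2=O(\eps)$. As $m(0)>\max\mathcal J$, each such pixel has $b_j=1$ at all levels except with probability $O(\eps)$.

With probability tending to one, therefore, $b_j=\mathbf 1\{u_j>0\}$ for all pixels and levels with $|u_j|>R/2$. Since $u_{j+k}-u_j=O(R\sqrt\eps)$, all $d_{j,k}$ then vanish outside the band. From now on we restrict the sums $X_k$ and $Y_k$ to the band.

\textit{Step 3: characteristic functions.} Let $T=\log(1/\eps)$ and $V=\sum_i\tau_iZ_{j_i}$, with at most eight terms and $|\tau_i|\le T$. Let $c_n$ be the cumulants of $V$, let $n_0$ be the even integer nearest to $T^3$, and put
\[
\mathcal M(v)=\exp\sum_{n=2}^{n_0}c_nv^n/n! .
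\]
By Eq.~\eqref{cumZ}, $c_2=O(T^2)$ and $|c_n|\le\eps^{-1}(T^{C'}\sqrt\eps)^n$ for $3\le n\le n_0$, with $C'$ a constant. Thus $|\mathcal M|\le e^{O(T^2)}$ on the circle $|v|=2$, and the $n$th Taylor coefficient of $\mathcal M$ has modulus at most $e^{O(T^2)}2^{-n}$.

For $n\le n_0$ that coefficient is $\E V^n/n!$. The Taylor series of $e^{iV}$, stopped before order $n_0$, has error at most $V^{n_0}/n_0!$. Hence $|\E e^{iV}-\mathcal M(i)|\le e^{O(T^2)}2^{-n_0}=O(\eps^\infty)$. Expanding $\mathcal M(i)$ gives
\begin{align}
\E e^{iV}&=e^{-c_2/2}(1-ic_3/6)+O^*(\eps),\label{cf1}\\
\E e^{i(V_1+V_2)}&=\E e^{iV_1}\,\E e^{iV_2}+O^*(\eps^2).\label{cf2}
\end{align}
In Eq.~\eqref{cf2}, $V_1$ and $V_2$ involve separated sets, so that the mixed cumulants contribute $O^*(\eps^2)$ to the exponent.

\subsection{Statistics of the mask}
In this subsection $\eta>0$.

\textit{Step 4: from intensities to bits.} Given $\psi$, the signs $2b_j-1$ of different pixels are independent, with means
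\begin{equation}\label{erf}
\operatorname{erf}\Big(\frac{F_j}{\sqrt2\,\eta}\Big)=\frac1\pi\int_{\mathbb R}\frac{\sin\tau F_j}{\tau}\,e^{-\eta^2\tau^2/2}\,d\tau .
\end{equation}
Restricting the integral to $\eps^3\le|\tau|\le T$ changes this function, and its first three derivatives, by $O(\eps^3(1+|F_j|))$. What remains is a superposition of exponentials $e^{i\tau F_j}$ of total absolute weight $O(T)$. Every function of finitely many bits is a multilinear polynomial in the signs. Equation~\eqref{cf2} therefore gives
\begin{equation}\label{dec}
\operatorname{Cov}(f_1,f_2)=O^*(\eps^2)
\end{equation}
for bounded functions $f_1,f_2$ of the bits in two separated sets. Here each set has at most four pixels, all with $|u_j|\le R+1$, and each set may use its own level.

Let $\mathcal H(u,u')$ be the probability that two jointly normal variables have opposite signs, when their means are $u,u'$, their variances are $C_q(0)+\eta^2$ and their covariance is $C_q(ak)$. The covariance matrix has eigenvalues at least $\eta^2$. So $\mathcal H$ is smooth in the means and in this matrix, and for $|u-u'|\le1$ it and its derivatives are $O(e^{-cu^2})$ with $c>0$. Also $\mathcal H(-u,-u')=\mathcal H(u,u')$.

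Inserting Eqs.~\eqref{cf1} and \eqref{cov} into the product of two integrals \eqref{erf} gives
\[
\E d_{j,k}=\Big[1+\frac{\sqrt\eps}6\sum\vartheta_{i_1i_2i_3}\partial_{i_1}\partial_{i_2}\partial_{i_3}\Big]\mathcal H(u_j,u_{j+k})+O^*(\eps).
\]
Now $u_{j+k}=u_j+\sqrt\eps\,ak\cdot\nabla m_\eps(q_j)+O^*(\eps)$, so
\begin{equation}\label{pj}
\E d_{j,k}=H_0(q_j,u_j)+\sqrt\eps\,H_1(q_j,u_j)+O^*(\eps).
\end{equation}
Here $H_0=\mathcal H(u,u)$ is even in $u$. The function $H_1$ consists of first and third derivatives of $\mathcal H$, so it is odd in $u$.

For real numbers $U$ and $U'$, the set of $u$ for which $u+U$ and $u+U'$ have opposite signs has length $|U-U'|$. Averaging over the centered normal pair gives
\begin{equation}\label{mu}
\mu(q):=\int H_0(q,u)\,du=\frac2{\sqrt\pi}\sqrt{\eta^2+C_q(0)-C_q(ak)} .
\end{equation}

\textit{Step 5: sums over the band.} Let $G_0(q,u)$ be even and $G_1(q,u)$ odd in $u$. Suppose that both, with their first two derivatives, are $O^*(e^{-cu^2})$. Then
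\begin{equation}\label{sum}
a^2\eps^{3/2}\sum_j(G_0+\sqrt\eps\,G_1)(q_j,u_j)=\oint_{\Gamma_\lambda}\int G_0(q,u)\,du\,\frac{dl}{|\nabla m|}+O^*(\eps).
\end{equation}
Indeed, the summand is negligible outside the band, and its second derivatives in pixel units are $O^*(\eps)$. The midpoint rule and the coarea formula turn the left side into
\[
\int_{-R}^Rdu\oint_{m_\eps=\lambda+\sqrt\eps u}(G_0+\sqrt\eps\,G_1)\frac{dl}{|\nabla m_\eps|}+O^*(\eps).
\]
Expand the contour integral in its level about $\lambda$. Both terms of order $\sqrt\eps$ are odd in $u$ and integrate to zero. The remainder is $O^*(\eps)$, and so is the cost of replacing $m_\eps$ by $m$.

\subsection{Proof of Theorem~\ref{t1}}
The statements on area and moments follow from Step 2, since the band contains $o(\eps^{-2})$ pixels.

For $\eta>0$, Eqs.~\eqref{pj}--\eqref{sum} show that the mean of $a^2\eps^{3/2}X_k$ tends to the right side of Eq.~\eqref{root}. Each term of $X_k$ is separated from all but $O(R^2)$ others. Equation~\eqref{dec} then gives $\operatorname{Var}X_k=O^*(\eps^{-3/2})$, and Chebyshev's inequality proves the limit.

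For $\eta=0$, compare the mask with the one obtained by adding noise of level $\eta_1>0$. Given $\psi$, bit $j$ changes with probability at most $e^{-F_j^2/2\eta_1^2}$. By Eq.~\eqref{cf1} and Fourier inversion, the mean of this bound is
\[
\E e^{-(u_j+U)^2/2\eta_1^2}+O^*(\sqrt\eps),
\]
where $U$ is centered normal with variance $C_{q_j}(0)$. The first term is even in $u_j$ and has integral $\sqrt{2\pi}\,\eta_1$. By Eq.~\eqref{sum}, the expected number of changed bits in the band is at most $(C''\eta_1+o(1))\eps^{-3/2}$, with $C''$ independent of $\eta_1$. Each changed bit alters $X_k$ by at most $2$. Letting $\eps\to0$ and then $\eta_1\to0$ proves Eq.~\eqref{root} for $\eta=0$.

On $\Gamma_\lambda$ the function $S_q|\hat K|^2$ is continuous and nonnegative. It is positive at $s=0$ because $m(q)>0$. Hence $C_q(0)>C_q(ak)$, and the limit is positive.

Finally, the band is covered by $O^*(\eps^{-\max(3/2-2\chi,1-\chi)})$ boxes of side $\eps^{-\chi}$. Conversely, one box holds $O^*(\eps^{-\min(2\chi,\chi+1/2)})$ band pixels, while $P\asymp\eps^{-3/2}$. Since $\kappa$ is arbitrarily small, these two bounds give the box count. $\square$

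\subsection{Proof of Theorem~\ref{t2}}
We first find the mean of $Y_k$ at one level. There are $O^*(\eps^{-5/2})$ pairs $(j,l)$ in the sum. For all but $O^*(\eps^{-3/2})$ of them, $\{j,j+k\}$ and $\{l,l+k\}$ are separated. By Eq.~\eqref{dec}, replacing $\E\,d_{j,k}d_{l,k}$ by $\E d_{j,k}\,\E d_{l,k}$ costs $O^*(\eps^{-3/2})$ in total.

Fix $j$ in the band. Write $q=q_j$, $u=u_j$, $l=j+\ell y$ and $\varrho=a\sqrt\eps\,\ell\asymp R^2$. Then
\[
q_l=q+\sqrt\eps\,\varrho y,\qquad u_l=u'+\tfrac12\sqrt\eps\,\varrho^2\,y\cdot\nabla^2m_\eps\,y+O^*(\eps),\qquad u'=u+\varrho\,y\cdot\nabla m_\eps .
\]
Equation~\eqref{pj} and the midpoint rule give
\begin{align*}
\frac1{\ell^2}\sum_l\omega\Big(\frac{l-j}\ell\Big)\E d_{l,k}={}&\int\omega(y)H_0(q,u')\,d^2y\\
&+\sqrt\eps\int\omega(y)\Big[\varrho\,y\cdot\nabla_qH_0+\tfrac12\varrho^2(y\cdot\nabla^2m_\eps\,y)\,\partial_uH_0+H_1\Big](q,u')\,d^2y+O^*(\eps).
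\end{align*}
The bracket changes sign under $(u,y)\to(-u,-y)$, so the second integral is odd in $u$. In the first integral, $H_0$ is negligible unless $|u'|\le R$. The lines of constant $u'$ in this range lie within $O(1/R)$ of the origin, so $\omega$ integrates to $1$ along each of them. The first integral is therefore $\mu(q)/(\varrho|\nabla m_\eps|)+O(\eps^\infty)$.

Multiply by Eq.~\eqref{pj} and apply Eq.~\eqref{sum}. The mean of $a^3\eps^2Y_k/\ell$ at this level is $\oint\mu^2\,dl/|\nabla m|^2+O^*(\eps)$. Averaging over the levels and using Eq.~\eqref{mu}, we obtain
\begin{equation}\label{EY}
\frac{a^3\eps^2}{\ell}\,\E Y_k=\mathcal C-\frac4\pi\,\bar C(ak)+O^*(\eps),\qquad \bar C(h)=\int\bar S\,|\hat K|^2\cos(h\cdot s)\,d^2s ,
\end{equation}
where $\mathcal C$ contains the noise and does not depend on $k$.

Next we bound the variance. The sum $\Lambda Y_k$ has $O^*(\Lambda\eps^{-5/2})$ bounded terms. By the spacing of the levels, a pixel lies in $O(R)$ bands, and in each it occurs in $O(\ell^2)$ terms. Each term is thus separated from all but $O^*(\eps^{-1})$ others. Equation~\eqref{dec} gives $\operatorname{Var}(\Lambda Y_k)=O^*(\Lambda\eps^{-7/2}+\Lambda^2\eps^{-3})$. Since $\Lambda=O(\eps^{-1/2})$,
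\begin{equation}\label{VY}
\operatorname{Var}\big(a^3\eps^2Y_k/\ell\big)=O^*(\eps^{3/2}/\Lambda+\eps^2)=O^*(\Delta^2).
\end{equation}

The function $\bar S|\hat K|^2$ is even and smooth, uniformly in the choice of levels, and is supported inside $\mathcal Q$. Hence $\bar C$ decays faster than any power, and
\[
\bar S(s)|\hat K(s)|^2=\Big(\frac a{2\pi}\Big)^2\sum_{k\in\mathbb Z^2}\bar C(ak)\cos(ak\cdot s),\qquad s\in\mathcal Q .
\]
The left side vanishes at the corner $(\pi/a,\pi/a)$. Subtracting the identity at that corner replaces each cosine by the bracket of Eq.~\eqref{est}, and removes the term $k=0$. Both $\bar C(ak_*)$ and the sum over $|k|>R$ are $O(\eps^\infty)$. Summing the errors in Eqs.~\eqref{EY} and \eqref{VY} over the $O(R^2)$ lags gives
\[
\E\sup_{s\in\mathcal Q}\Big|\frac{a^5\eps^2}{16\pi\ell}\,\hat S(s)-\bar S(s)\Big|=O^*(\Delta).
\]
Finally, $\bar S$ is bounded, and $\bar S(0)$ is bounded below because $S_q(0)$ is continuous and positive on $m^{-1}(\mathcal J)$. Choose $\kappa$ so that the factor $R^C$ is $o(\eps^{-\delta})$. Markov's inequality and Step 2 complete the proof. $\square$

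\subsection{Proof of Theorem~\ref{t3}}
We use Le Cam's two-point method~\cite{Tsybakov}. Build both clouds from the same $\zeta$, with envelopes $w_0$ and $w_\theta$. They have the same $m$. The envelopes
\[
w_\pm=w_\theta+w_0\pm(w_\theta-w_0)/\theta
\]
are smooth and compactly supported, uniformly in $\theta$, and $\int|w_+|^2=\int|w_-|^2$. Since $A'$ is linear in the envelope,
\[
I^\circ_j[w_\theta]-I^\circ_j[w_0]=\frac\theta4\big(I^\circ_j[w_+]-I^\circ_j[w_-]\big).
\]
By Step 1, this difference has mean $O(\theta\eps)$ and variance $O(\theta^2\eps)$. Hence $\E(F_j[w_\theta]-F_j[w_0])^2=O(\theta^2)+O(\eps^\infty)$ in the bands. If $\E\zeta=0$, this holds at every pixel.

Given $\zeta$, the values $F_j+\eta\xi_j$ on a set of $n_1$ such pixels are independent normal variables. The total variation distance between the two conditional laws is at most $\|F[w_\theta]-F[w_0]\|_2/\eta$. Averaging over $\zeta$ bounds the distance between the unconditional laws by $O(\theta\sqrt{n_1})+O(\eps^\infty)$.

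The union of the bands has $n_1=O(R\Lambda\eps^{-3/2})=O(R/\Delta^2)$ pixels. For $\kappa<2\delta$ the distance tends to zero. The bits in the bands are functions of these values. By Step 2, all other bits take the same deterministic values for both clouds, with probability tending to one. This proves the first claim. The whole region of interest has $n_1=O(\eps^{-2})$ pixels, which proves the second. $\square$

\section{Conclusions}
The binary masks used to describe expanded nonequilibrium BECs also contain the shape and size of the trapped cloud. One mask gives the in-trap autocorrelation with the optimal error exponent $3/8$, and several masks of the same image give the optimal exponent $1/2$. Neither the camera response nor the noise level has to be calibrated. The same edge statistics fix the area-perimeter dimension at $3/2$, independently of the spectrum.

The results have limitations. They are asymptotic in $\eps$, and their accuracy at a given experimental value has not been tested. They assume a smooth envelope, Gaussian detection noise and ballistic flight, so they do not cover the interaction-driven expansion of a weakly perturbed condensate. The reconstruction requires the optics to resolve the speckle, and for nonuniform excitation it returns the weighted autocorrelation $\bar S$. Finally, holes and islands must be kept in the mask. We make no claim about the dimension of the outer contour of the largest blob alone, which remains an open problem.

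\end{document}
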